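\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\C{\mathcal{C}}
\newcommand\K{\mathbb{K}}
\newcommand\p{\mathfrak{p}}
\newcommand\m{\mathfrak{m}}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\hgt{ht}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Free arrangements, round flats and modular flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hyperplane arrangement is round if it is not the union of two proper
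localizations. We show that an arrangement over an arbitrary field is free if and
only if its round localizations are free and its Poincar\'e polynomial satisfies one
explicit identity. Moreover, we prove a conjecture of Falk and Proudfoot and its
converse: an arrangement with a modular flat is free if and only if the base and the
fibre of the associated projection are free. Together these results reduce Terao's
conjecture to round lattices without non-trivial modular elements.
\end{abstract}

\section{Introduction}

Let $\A$ be a central arrangement of hyperplanes in a vector space $V$ over a field
$\K$. Terao's conjecture \cite[Conj.~4.138]{OT} predicts that, for fixed $\K$, the
intersection lattice $L(\A)$ decides whether $\A$ is free.

The classical approach changes $\A$ by one hyperplane at a time. It leads to the
inductively free and the recursively free arrangements, and to Abe's divisionally
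free arrangements \cite{Abe16}. Cuntz and Hoge \cite{CH} found that some free
arrangements are not recursively free. M\"ucksch \cite{Mue} showed that exactly five
irreducible complex reflection arrangements are of this kind.

It is also known that freeness is not combinatorial in full generality. Ziegler
\cite{Zie} showed that it depends on the field, and Tsujie \cite{Tsu26} recently
disproved Terao's conjecture over $\mathbb{F}_{121}$. Over $\mathbb{C}$ the
conjecture is open. It has been verified in small cases, for instance in rank three
for up to $17$ hyperplanes \cite{MSS} and in rank four for up to $9$ \cite{Jar}.

This raises the question of which part of freeness is combinatorial. In this paper we
show that everything outside one class of localizations is. We call $\A$
\emph{round} if it is not the union of two proper localizations, and we call
$Z\in L(\A)$ round if $\A_Z$ is. With the Poincar\'e polynomial $\pi$ and the M\"obius
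function $\mu$ of $L(\A)$, we define the \emph{local factor} of $Z$ by
\[
\psi_Z(t):=\prod_{Y\le Z}\pi(\A_Y,t)^{\mu(Y,Z)} .
\]
Roundness and the local factors depend only on the lattice.

\begin{theorem}\label{thm:round}
An arrangement $\A$ over an arbitrary field is free if and only if $\A_Z$ is free for
every round $Z\in L(\A)$ and
\begin{equation}\tag{$\ast$}\label{eq:star}
\pi(\A,t)=\prod_{Z\ \mathrm{round}}\psi_Z(t).
\end{equation}
If all round localizations are free but $\A$ is not, then the left side of
\eqref{eq:star} minus the right side is $-ct^r+O(t^{r+1})$. Here $c>0$, and $r$ is the
least rank of a non-free localization.
\end{theorem}

For a graphic arrangement the round flats are the complete subgraphs. The right side
of \eqref{eq:star} is then, up to the sign of $t$, the product in the lower central
series formula of Lima-Filho and Schenck \cite{LS}, and \eqref{eq:star} holds exactly
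for chordal graphs. So Theorem \ref{thm:round} extends Stanley's description of the
free graphic arrangements to all arrangements, with round flats in the role of
cliques.

The closest earlier work is by Tsujie \cite{Tsu20}, who constructed divisionally free
arrangements from modular coatoms and modular joins over round flats. The
multiplicativity of characteristic polynomials for such joins is due to Brylawski
\cite{Bry}. Theorem \ref{thm:round} assumes no modularity, and it gives a necessary
and sufficient condition. Abe \cite{Abe19} proved a combinatorial criterion for the
deletion of a single hyperplane. Computing derivation modules from their
localizations goes back to Yuzvinsky \cite{Yuz}.

Our second result also applies to round arrangements. Let $X\ne V$ be a modular flat
and let $v\in V$ lie on no hyperplane of $\A_X$. The \emph{fibre arrangement} in
$V_v:=X\oplus\K v$ is
\[
\A_v:=\{X\}\cup\{H\cap V_v\mid H\in\A\setminus\A_X\}.
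\]
Over $\mathbb{C}$, the projection $V\to V/X$ makes the complement of $\A$ a fibre
bundle, and $\A_v$ is the cone over the arrangement in a fibre \cite{FP}. Falk and
Proudfoot conjectured that $\A$ is free if $\A_X$ and $\A_v$ are
\cite[Conj.~3.11]{FP}. This is classical for $\dim X=1$, and the general case is
listed as open in \cite[\S9]{LLM}. We prove it together with its converse.

\begin{theorem}\label{thm:FP}
Let $X$ and $v$ be as above, over an arbitrary field. Then $\A$ is free if and only if
$\A_X$ and $\A_v$ are free. In this case the exponents of $\A$ are the non-zero
exponents of $\A_X$ together with the exponents of $\A_v$, with one $1$ removed.
\end{theorem}

The two theorems give the following reduction.

\begin{theorem}\label{thm:Terao}
Suppose that Terao's conjecture fails over $\K$, and let $\A$ be a counterexample of
least rank. Then $\A$ is round. If $\K$ is infinite, then in addition $L(\A)$ has no
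modular element $X$ with $2\le r(X)<r(\A)$.
\end{theorem}

We neither prove nor disprove Terao's conjecture in characteristic zero, and our
results give nothing new for line arrangements. In the last section we deduce the
conjecture for new classes of lattices of unbounded rank. No computer calculations
are used.

\section{Recollection and Preliminaries}

Our notation follows \cite{OT}.

\subsection{Arrangements of hyperplanes}

Let $\ell=\dim V$. For $H\in\A$ fix $\alpha_H\in V^*$ with kernel $H$. For a subspace
$X\subseteq V$ let $X^\perp\subseteq V^*$ be its annihilator.

The elements of $L(\A)$ are called \emph{flats} and are ordered by reverse inclusion.
The largest flat is the center $T$, and the rank $r(X)$ of a flat is its codimension.
The \emph{localization} at $X$ is $\A_X=\{H\in\A\mid X\subseteq H\}$. It is
\emph{proper} if $X\neq T$. We have $X\vee Y=X\cap Y$ and
$\A_{X\wedge Y}=\A_X\cap\A_Y$.

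The Poincar\'e polynomial is $\pi(\A,t)=\sum_X|\mu(V,X)|\,t^{r(X)}$. It has degree
$r(\A)$, and it is divisible by $1+t$ if $\A$ is not empty. By M\"obius inversion,
\begin{equation}\label{eq:inv}
\pi(\A_Z,t)=\prod_{Y\le Z}\psi_Y(t)\qquad\text{for all }Z\in L(\A).
\end{equation}

A flat $X$ is \emph{modular} if $X+Y\in L(\A)$ for all flats $Y$. Equivalently,
$r(X)+r(Y)=r(X\vee Y)+r(X\wedge Y)$ for all $Y$, so this is a property of the lattice.

Round matroids were introduced by Kung \cite{Kun} under the name non-split. They are
the matroids without two disjoint cocircuits.

\subsection{Free arrangements}

Let $S$ be the symmetric algebra of $V^*$ and let $\m=V^*S$. We identify $\Der(S)$
with $\Hom_\K(V^*,S)=S\otimes V$, graded by polynomial degree, and put
\[
D(\A)=\{\theta\in\Der(S)\mid\theta(\alpha_H)\in\alpha_HS\text{ for all }H\in\A\}.
\]
The arrangement is \emph{free} if $D(\A)$ is a free module. Its \emph{exponents} are
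then the degrees of a homogeneous basis. Let $\theta_E$ be the Euler derivation. For
$H\in\A$ we have, in every characteristic,
\begin{equation}\label{eq:euler}
D(\A)=S\theta_E\oplus D_H(\A),\qquad
D_H(\A):=\{\theta\in D(\A)\mid\theta(\alpha_H)=0\}.
\end{equation}

\begin{theorem}[{\cite[Thms.~4.19, 4.37, 4.137]{OT}}]\label{thm:basic}\
\begin{enumerate}
\item Elements $\theta_1,\dots,\theta_\ell$ of $D(\A)$ form a basis if and only if the
determinant of their coefficient matrix is a non-zero scalar multiple of
$\prod_{H\in\A}\alpha_H$ (Saito's criterion).
\item Every localization of a free arrangement is free.
\item If $\A$ is free with exponents $d_1,\dots,d_\ell$, then
$\pi(\A,t)=\prod_i(1+d_it)$.
\end{enumerate}
\end{theorem}

For a prime ideal $\p$ of $S$ let $Z(\p)$ be the intersection of all $H\in\A$ with
$\alpha_H\in\p$. Since the remaining $\alpha_H$ are units in $S_\p$, we have
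\begin{equation}\label{eq:loc}
D(\A)_\p=D(\A_{Z(\p)})_\p,\qquad r(Z(\p))\le\hgt\p .
\end{equation}

\subsection{Modules over regular rings}

All modules are finitely generated. By a \emph{minimal prime} of a module we mean a
minimal prime of its support. We use four standard facts. For (R1)--(R3) see
\cite[Ch.~1]{BH}; (R4) is the bound of Eagon and Northcott \cite{EN}.
\begin{enumerate}
\item[(R1)] A graded direct summand of a graded free $S$-module is free.
\item[(R2)] If an $S$-module has projective dimension at most $k$, then its minimal
primes have height at most $k$.
\item[(R3)] Over a regular local ring of dimension $n\ge2$, the kernel of a map of
free modules has depth at least $2$ and projective dimension at most $n-2$. For
$n\le 2$ such a kernel is free.
\item[(R4)] If $f\ge g$, then the minimal primes of the cokernel of a map $S^f\to S^g$
have height at most $f-g+1$.
\end{enumerate}
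The modules $D(\A)$ are kernels of maps of free modules.

The next lemma is a local form of the argument behind Horrocks' splitting criterion.
That argument was brought to arrangements by Yoshinaga \cite{Yos}, see also \cite{AY}.

\begin{lemma}\label{lem:lift}
Let $R$ be a regular local ring of dimension $n\ge4$, let $z\ne0$ be a non-unit, and
let $M$ be the kernel of a map of free $R$-modules. Suppose that
\[
0\to M/zM\to P\to C\to0
\]
is exact, where $P$ is a free $R/zR$-module and $C$ has finite length. Then $C=0$.
\end{lemma}

\begin{proof}
Write $\Ext^i(-)$ for $\Ext^i_R(-,R)$. By (R3), applied to $R$ and to its
localizations, $\Ext^{n-1}(M)=0$ and $E:=\Ext^{n-2}(M)$ has finite length.

Since $P$ has projective dimension at most $1$ over $R$, we have
$\Ext^i(M/zM)\cong\Ext^{i+1}(C)$ for $i\ge2$. Moreover $\Ext^{n-1}(C)=0$, because $C$
has finite length. So multiplication by $z$ on $M$ yields an exact sequence
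\[
0\to E\xrightarrow{\ z\ }E\to\Ext^n(C)\to0 .
\]
Comparing lengths gives $\Ext^n(C)=0$, and hence $C=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:round}}

We show that the local factor of a non-round flat is trivial if the localization is
free. For a minimal non-free localization it differs from $1$, and always in the same
direction. So the defects of different flats cannot cancel in \eqref{eq:star}.

\subsection{The local factors}

\begin{lemma}\label{lem:order}
For every flat $Z\neq V$ we have $\psi_Z\equiv1\pmod{t^{r(Z)}}$.
\end{lemma}

\begin{proof}
In $\mathbb{Q}[[t]]$ we have
\[
\log\pi(\A_Z,t)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\sum_{V\ne Y_1,\dots,Y_k\le Z}\
\prod_{i=1}^k|\mu(V,Y_i)|\,t^{r(Y_i)} .
\]
Collect the terms according to $Y=Y_1\vee\dots\vee Y_k$. This writes
$\log\pi(\A_Z,t)$ as $\sum_{Y\le Z}\lambda_Y$, where $\lambda_Y$ does not depend on
$Z$. Since $\sum_ir(Y_i)\ge r(Y)$, the series $\lambda_Y$ is divisible by $t^{r(Y)}$.
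By \eqref{eq:inv} and M\"obius inversion, $\lambda_Y=\log\psi_Y$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $\A=\A_X\cup\A_Y$ with $X,Y\ne T$. If $\psi_Z=1$ for all non-round $Z\ne T$, then
\[
\psi_T(t)=\frac{\pi(\A,t)\,\pi(\A_{X\wedge Y},t)}{\pi(\A_X,t)\,\pi(\A_Y,t)} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:inv}, the right side is the product of the $\psi_Z$ with $Z\not\le X$ and
$Z\not\le Y$. One of these flats is $T$. None of them is round, because
$\A_Z=\A_{Z\wedge X}\cup\A_{Z\wedge Y}$ and both localizations are proper in $\A_Z$.
\end{proof}

\subsection{Unions of two localizations}

Let $\A=\A_X\cup\A_Y$ for two flats $X,Y$. Then $D(\A)=D(\A_X)\cap D(\A_Y)$, so we
have an exact sequence of graded modules
\begin{equation}\label{eq:MV}
0\to D(\A)\to D(\A_X)\oplus D(\A_Y)\to D(\A_{X\wedge Y})\to N\to0,
\end{equation}
where $N=D(\A_{X\wedge Y})/(D(\A_X)+D(\A_Y))$.

For a flat $Z$ let $N(Z)$ be the analogous module for the covering
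$\A_Z=\A_{Z\wedge X}\cup\A_{Z\wedge Y}$. By \eqref{eq:loc},
\begin{equation}\label{eq:Nloc}
N_\p=N(Z(\p))_\p\qquad\text{for every prime }\p .
\end{equation}

\begin{lemma}\label{lem:MV}
If $\A$ is free, then $N=0$, and the exponents satisfy
\[
\exp(\A)\cup\exp(\A_{X\wedge Y})=\exp(\A_X)\cup\exp(\A_Y)
\]
as multisets.
\end{lemma}

\begin{proof}
We first show that $N(Z)=0$ if $r(Z)\le2$. This is clear if one of the two
localizations covering $\A_Z$ equals $\A_Z$. Otherwise each of them has at most one
hyperplane, so $\A_Z=\{\ker x_1,\ker x_2\}$ in suitable coordinates. Then each
$\partial/\partial x_i$ lies in $D(\{\ker x_1\})$ or in $D(\{\ker x_2\})$, and again
$N(Z)=0$.

By \eqref{eq:Nloc}, every minimal prime of $N$ therefore has height at least $3$. If
$\A$ is free, then so are its localizations, and \eqref{eq:MV} is a free resolution of
$N$ of length $2$. Now (R2) gives $N=0$. The sequence then splits, which gives the
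equality of exponents.
\end{proof}

\begin{corollary}\label{cor:free}
If $\A$ is free, then $\psi_Z=1$ for every non-round flat $Z$. Every non-zero exponent
of $\A$ is an exponent of a round localization.
\end{corollary}

\begin{proof}
Use induction on the rank. Proper localizations are free, so the claims hold for
them. If $\A$ is round, nothing remains to be shown. Otherwise $\A=\A_X\cup\A_Y$ with
$X,Y\ne T$. Then $\psi_T=1$ by Lemma \ref{lem:top}, Lemma \ref{lem:MV} and Theorem
\ref{thm:basic}(3). By Lemma \ref{lem:MV}, every exponent of $\A$ is an exponent of
$\A_X$ or of $\A_Y$.
\end{proof}

\subsection{Minimal non-free arrangements}

The next lemma is the positivity of a Thom--Porteous class. We give a direct proof.

\begin{lemma}\label{lem:pos}
Let $a_1\le\dots\le a_f$ and $b_1\le\dots\le b_g$ be integers with $g\ge1$ and
$f\ge g-1$. Suppose that $a_i>b_i$ for $i\le\min(f,g)$. Then the coefficient
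$\rho_{f,g}$ of $t^{f-g+1}$ in
\[
\prod_{i=1}^f(1+a_it)\Big/\prod_{j=1}^g(1+b_jt)
\]
is positive.
\end{lemma}

\begin{proof}
We use induction on $f$. If $f=g-1$, the coefficient is $1$. Let $f\ge g$. The
identity
\[
\frac{1+a_ft}{1+b_gt}=1+\frac{(a_f-b_g)\,t}{1+b_gt}
\]
gives
\[
\rho_{f,g}=\rho_{f-1,g-1}+(a_f-b_g)\,\rho_{f-1,g},
\]
where the terms on the right refer to initial segments of the two sequences. The first
summand is $0$ for $g=1$, and it is positive by induction for $g>1$. The second is
positive by induction, since $a_f\ge a_g>b_g$.
\end{proof}

\begin{proposition}\label{prop:min}
Suppose that $\A$ has rank $r$, is neither round nor free, and that all its proper
localizations are free. Then $\psi_T\equiv1-ct^r\pmod{t^{r+1}}$ with $c>0$.
\end{proposition}

\begin{proof}
Passing to $V/T$, we may assume that $r=\ell$. Note that $\ell\ge2$. Write
$\A=\A_X\cup\A_Y$ with $X,Y\neq T$ and consider \eqref{eq:MV}, whose two middle terms
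are free. If $N$ were zero, the sequence would split and $\A$ would be free. So
$N\ne0$.

For a prime $\p\ne\m$ we have $Z(\p)\ne T$, so $\A_{Z(\p)}$ is free. By Lemma
\ref{lem:MV} and \eqref{eq:Nloc} we get $N_\p=0$. Hence $\m$ is the only prime in the
support of $N$.

Since $\A_Y\neq\A$, there is an $H\in\A_X$. As $\theta_E\in D(\A_Y)$, it follows from
\eqref{eq:euler} that $N$ is the cokernel of a graded map
\[
D_H(\A_X)\oplus D(\A_Y)\longrightarrow D(\A_{X\wedge Y})
\]
between free modules of ranks $2\ell-1$ and $\ell$. After splitting off an
isomorphism we obtain a presentation
\[
\varphi\colon\bigoplus_{i=1}^fS(-a_i)\longrightarrow\bigoplus_{j=1}^gS(-b_j)
\]
of $N$ whose entries lie in $\m$. Here $g\ge1$ and $f=g+\ell-1$, and we order the
$a_i$ and the $b_j$ increasingly.

We claim that $a_i>b_i$ for all $i\le g$. Suppose that $a_i\le b_i$. The entries of
$\varphi$ in columns $1,\dots,i$ and rows $i,\dots,g$ lie in $\m$ and have degree at
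most $0$, so they vanish. Projecting onto these rows, we see that $N$ maps onto the
cokernel $N'$ of a map $S^{f-i}\to S^{g-i+1}$ with entries in $\m$. Thus $N'\ne0$, and
its support is $\{\m\}$. But by (R4) its minimal primes have height at most
\[
(f-i)-(g-i+1)+1=\ell-1 .
\]
This contradiction proves the claim.

By Corollary \ref{cor:free}, applied to the proper localizations, the hypothesis of
Lemma \ref{lem:top} holds. Together with Theorem \ref{thm:basic}(3) this gives
\[
\frac{\prod_i(1+a_it)}{\prod_j(1+b_jt)}
=\frac{\pi(\A_X,t)\,\pi(\A_Y,t)}{(1+t)\,\pi(\A_{X\wedge Y},t)}
=\frac{\pi(\A,t)}{1+t}\cdot\psi_T^{-1}.
\]
By Lemma \ref{lem:order} we can write $\psi_T\equiv1-ct^\ell\pmod{t^{\ell+1}}$. The
polynomial $\pi(\A,t)/(1+t)$ has degree $\ell-1$ and constant term $1$. So the
coefficient of $t^\ell$ on the right is $c$. Since $\ell=f-g+1$, Lemma \ref{lem:pos}
shows that $c>0$.
\end{proof}

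\begin{proof}[Proof of Theorem \ref{thm:round}]
If $\A$ is free, then its localizations are free, and \eqref{eq:star} follows from
\eqref{eq:inv} and Corollary \ref{cor:free}.

Now assume that all round localizations are free and that $\A$ is not. Let $r$ be the
least rank of a non-free localization, and let $Z$ be a non-round flat. There are
three cases.
\begin{enumerate}
\item If $r(Z)\le r$ and $\A_Z$ is free, then $\psi_Z=1$ by Corollary \ref{cor:free}.
\item If $r(Z)=r$ and $\A_Z$ is not free, then
$\psi_Z\equiv1-c_Zt^r\pmod{t^{r+1}}$ with $c_Z>0$, by Proposition \ref{prop:min}.
\item If $r(Z)>r$, then $\psi_Z\equiv1\pmod{t^{r+1}}$ by Lemma \ref{lem:order}.
\end{enumerate}
The second case occurs, because no round flat has a non-free localization. Put
$c=\sum c_Z>0$. Then \eqref{eq:inv} gives
\[
\pi(\A,t)\equiv(1-ct^r)\prod_{Z\ \mathrm{round}}\psi_Z(t)\pmod{t^{r+1}} .
\]
This proves the last assertion, and in particular \eqref{eq:star} fails.
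\end{proof}

\begin{example}
The flats in Lemma \ref{lem:MV} need not be modular. Consider the arrangement in
$\mathbb{C}^5$ defined by
\[
w\,\prod_{i=1}^4(x_i^2-w^2)\cdot(x_1-x_2)(x_2-x_3)(x_3-x_4)(x_4+x_1).
\]
The first nine hyperplanes form a supersolvable arrangement with exponents
$1,2,2,2,2$. By the Multiple Addition Theorem \cite[Thm.~3.1]{ABCHT}, $\A$ is free
with exponents $1,3,3,3,3$.

Let $\A_X$ and $\A_Y$ consist of the hyperplanes not involving $x_1$ and $x_3$,
respectively. They cover $\A$, and both have the non-zero exponents $1,2,3,3$. So
their Poincar\'e polynomials do not divide $\pi(\A,t)$. By Stanley's factorization
theorem \cite{Sta}, neither $X$ nor $Y$ is modular.
\end{example}

\section{The conjecture of Falk and Proudfoot}

In this section we prove Theorem \ref{thm:FP}. Throughout, $X\ne V$ is modular, $v$
lies on no hyperplane of $\A_X$, and $\C:=\A\setminus\A_X$.

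We use modularity in the following form. If $\Lambda\subseteq V^*$ is spanned by some
of the $\alpha_H$, then $\Lambda=Z^\perp$ for a flat $Z$, and
$\Lambda\cap X^\perp=(X+Z)^\perp$ is spanned by forms of hyperplanes in $\A_X$. Hence
\begin{equation}\label{eq:mod}
\text{$\Lambda\cap X^\perp$ is zero, or contains a form that does not vanish at $v$.}
\end{equation}
In particular, the restrictions of the $\alpha_H$, $H\in\C$, to $V_v$ are pairwise
non-proportional. Indeed, if a non-zero combination of two of them vanished on $V_v$,
it would span the corresponding space $\Lambda\cap X^\perp$, contrary to
\eqref{eq:mod}.

\subsection{Derivations along the fibres}

Let $U$ be a subspace with $V_v\subseteq U\subseteq V$, and let $S_U$ be its coordinate
ring. We regard $S_U\otimes X$ as a submodule of $\Der(S_U)$. For $\C'\subseteq\C$ put
\[
M_U(\C'):=\{\theta\in S_U\otimes X\mid
\theta(\alpha_H|_U)\in(\alpha_H|_U)S_U\text{ for all }H\in\C'\},
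\]
and let $M_U:=M_U(\C)$. This is a graded module of rank $\dim X$, and it is the kernel
of a map of free modules. For $U\subseteq U'$, restricting coefficients defines a map
$M_{U'}(\C')\to M_U(\C')$. At the two extremes we have
\[
M_V=\{\theta\in D(\A)\mid\theta(X^\perp)=0\},\qquad M_{V_v}=D_X(\A_v),
\]
where the last module is the one in \eqref{eq:euler} for the hyperplane $X$ of $\A_v$.

\begin{lemma}\label{lem:codim2}
Let $V_v\subseteq U\subseteq U'$. The cokernel of $M_{U'}\to M_U$ vanishes at every
prime $\p$ of $S_U$ of height at most $2$.
\end{lemma}

\begin{proof}
Let $\C'=\{H\in\C\mid\alpha_H|_U\in\p\}$. Localizing at $\p$ and at its preimage in
$S_{U'}$ removes the conditions imposed by $\C\setminus\C'$. So it suffices to show
that $M_V(\C')\to M_U(\C')$ is surjective.

Let $\Lambda$ be the span of the $\alpha_H$ with $H\in\C'$. Its image $\Lambda|_U$ in
$U^*$ lies in $\p$, so it has dimension at most $2$. Thus its image $\Lambda|_X$ in
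$X^*$ also has dimension at most $2$. For $e\in X$ we write $\partial_e$ for the
corresponding constant derivation. The case $\C'=\emptyset$ is trivial.

Suppose that $\dim\Lambda|_X=1$. Choose a basis $e_1,\dots,e_k$ of $X$ such that
$\Lambda$ vanishes on $e_2,\dots,e_k$. The forms $\alpha_H|_U$ are pairwise
non-proportional and do not vanish on $e_1$. So $M_U(\C')$ has the basis
\[
\Big(\prod_{H\in\C'}\alpha_H|_U\Big)\partial_{e_1},\ \partial_{e_2},\dots,
\partial_{e_k},
\]
and this basis lifts to $M_V(\C')$.

Suppose that $\dim\Lambda|_X=2$. Then no non-zero element of $\Lambda|_U$ vanishes on
$X$. Since $v\in U$, \eqref{eq:mod} gives $\Lambda\cap X^\perp=0$, and so
$\dim\Lambda=2$. Choose bases $x_1,x_2$ of $\Lambda$ and $e_1,\dots,e_k$ of $X$ with
$x_i(e_j)=\delta_{ij}$. Let $D'$ be the derivation module of $\C'$, viewed as an
arrangement over $\K[x_1,x_2]$. Since $S_U$ is a polynomial ring over $\K[x_1,x_2]$,
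\[
M_U(\C')=\big(D'\otimes_{\K[x_1,x_2]}S_U\big)\oplus\bigoplus_{j\ge3}S_U\partial_{e_j}.
\]
The same holds for $V$ in place of $U$, and surjectivity follows.
\end{proof}

\begin{proposition}\label{prop:vertical}
If $\A_v$ is free, then $M_V$ is free, with generators in the same degrees as those of
$D_X(\A_v)$.
\end{proposition}

\begin{proof}
By \eqref{eq:euler} and (R1), $M_{V_v}$ is free. We pass from $V_v$ to $V$ one
dimension at a time. So let $U$ be the kernel of a linear form $z$ on $U'$, where
$V_v\subseteq U$, and assume that $M_U$ is free.

The form $z$ vanishes on $X$, so it is not proportional to any $\alpha_H|_{U'}$ with
$H\in\C$. Hence the kernel of $M_{U'}\to M_U$ is $zM_{U'}$. Suppose that the cokernel
has a minimal prime $\p$. By Lemma \ref{lem:codim2}, $\hgt\p\ge3$. So the localization
of $S_{U'}$ at the preimage of $\p$ has dimension at least $4$, and Lemma
\ref{lem:lift} gives a contradiction.

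Therefore $M_{U'}/zM_{U'}\cong M_U$. By Nakayama's lemma, homogeneous lifts of a basis
of $M_U$ generate $M_{U'}$. Their number is the rank $\dim X$, so they form a basis.
\end{proof}

\subsection{Lifting derivations from the base}

For a flat $Z$ put
\[
E_Z:=\{\phi\in\Hom_\K(Z^\perp,S)\mid\phi(\alpha_H)\in\alpha_HS
\text{ for all }H\in\A_Z\}.
\]
Then $D(\A_Z)\cong E_Z\oplus(S\otimes Z)$. So $\A_Z$ is free if and only if $E_Z$ is.
In that case $E_Z$ has rank $r(Z)$, and the degrees of its generators are the non-zero
exponents of $\A_Z$. Restriction to $X^\perp$ gives an exact sequence
\begin{equation}\label{eq:base}
0\to M_V\to D(\A)\to E_X\to Q\to0,
\end{equation}
which defines $Q$. For a flat $Z$ let $Q(Z):=\coker(E_Z\to E_{X+Z})$.

\begin{lemma}\label{lem:Q}
For every prime $\p$ we have $Q_\p\cong Q(Z(\p))_\p$. Moreover, $Q(Z)=0$ if
$r(X+Z)\le1$ or if $r(Z)\le2$.
\end{lemma}

\begin{proof}
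Let $Z=Z(\p)$. Let $E'\subseteq\Hom_\K(X^\perp,S)$ be defined by the conditions for the
hyperplanes in $\A_X\cap\A_Z=\A_{X+Z}$ only. Then $(E_X)_\p=E'_\p$, so $Q_\p$ is the
localization of $\coker(D(\A_Z)\to E')$.

The restriction $E'\to E_{X+Z}$ is surjective. Since
$X^\perp\cap Z^\perp=(X+Z)^\perp$, an element of $E'$ extends to an element of
$D(\A_Z)$ if and only if its image in $E_{X+Z}$ extends to an element of $E_Z$. So
$\coker(D(\A_Z)\to E')\cong Q(Z)$.

If $r(X+Z)\le1$, then $E_{X+Z}$ is generated by the restriction of $\theta_E$, and so
$Q(Z)=0$. If $r(Z)\le2$, then either $r(X+Z)\le1$ or $X+Z=Z$, and in both cases
$Q(Z)=0$.
\end{proof}

\begin{lemma}\label{lem:surj}
If $M_V$ is free or if $\A$ is free, then $Q=0$.
\end{lemma}

\begin{proof}
Suppose that $\p$ is a minimal prime of $Q$, and let $Z=Z(\p)$. By Lemma \ref{lem:Q}
we have $r(X+Z)\ge2$ and $\hgt\p\ge r(Z)\ge3$.

Assume that $M_V$ is free, and localize \eqref{eq:base} at $\p$. Then $M_V$ has depth
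at least $3$, while $D(\A)$ and $E_X$ have depth at least $2$ by (R3). By the depth
lemma, the image of $D(\A)$ in $E_X$ has depth at least $2$, and so $Q_\p$ has positive
depth. This is impossible for a non-zero module of finite length.

Assume that $\A$ is free. Then $E_Z$ and $E_{X+Z}$ are free of ranks $r(Z)$ and
$r(X+Z)$, and $\p$ is a minimal prime of $Q(Z)$. By (R4),
\[
r(Z)\le\hgt\p\le r(Z)-r(X+Z)+1 ,
\]
which contradicts $r(X+Z)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FP}]
Suppose that $\A_X$ and $\A_v$ are free. Then $E_X$ is free, and $M_V$ is free by
Proposition \ref{prop:vertical}. By Lemma \ref{lem:surj} and \eqref{eq:base} we have
$D(\A)\cong M_V\oplus E_X$. So $\A$ is free with the stated exponents.

Conversely, suppose that $\A$ is free. Then $\A_X$ is free and $Q=0$. So
\eqref{eq:base} splits, and $M_V$ is free by (R1). Let $\theta_1,\dots,\theta_k$ be a
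basis of $M_V\subseteq S\otimes X$. Together with lifts of a basis of $E_X$, it forms
a basis of $D(\A)$ with a block triangular coefficient matrix. Saito's criterion for
$\A$ and for $\A_X$ shows that the determinant of $\theta_1,\dots,\theta_k$, taken with
respect to a basis of $X$, is a non-zero scalar multiple of
$\prod_{H\in\C}\alpha_H$.

Restrict the $\theta_i$ to $V_v$ and add the Euler derivation of $V_v$. This gives
$\dim V_v$ elements of $D(\A_v)$. Up to a non-zero scalar, their determinant is
$z\prod_{H\in\C}\alpha_H|_{V_v}$, where $z$ is a linear form on $V_v$ with kernel $X$.
The factors are pairwise non-proportional, so this is a defining polynomial of $\A_v$.
By Saito's criterion, $\A_v$ is free.
\end{proof}

\section{Terao's conjecture}

The identity \eqref{eq:star} refers neither to the realization of the lattice nor to
the field. So Theorem \ref{thm:round} immediately gives the following.

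\begin{corollary}\label{cor:fields}
Let $\A$ and $\B$ be arrangements, possibly over different fields, with
$L(\A)\cong L(\B)$. If $\A$ is free, then $\B$ is free if and only if all round
localizations of $\B$ are free.
\end{corollary}

Thus every failure of combinatorial invariance, such as those found by Ziegler and
Tsujie, already occurs at a round flat.

\begin{proof}[Proof of Theorem \ref{thm:Terao}]
Let $\A$ be free and $\B$ non-free over $\K$, with $L(\A)\cong L(\B)$ of least possible
rank. The proper localizations of $\A$ are free, so by minimality those of $\B$ are
free as well. By Corollary \ref{cor:fields}, $\B$ must be round, and hence so is $\A$.

Now let $\K$ be infinite, and suppose that $X\in L(\A)$ is modular with
$2\le r(X)<r(\A)$. The corresponding flat $X'$ of $\B$ is also modular. Since $\K$ is
infinite, we can choose vectors $v$ and $w$ that define fibre arrangements $\A_v$ and
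$\B_w$.

We check that these have the same matroid. Let $\C'\subseteq\A\setminus\A_X$ have
intersection $Z$, and put $s=r(Z)-r(X\wedge Z)$. The forms of $\C'$ restrict to a
space of dimension $s$ on $X$. So in $\A_v$ the set $\C'$ together with the hyperplane
$X$ has rank $s+1$. By \eqref{eq:mod}, the set $\C'$ alone has rank $s$ if
$X\wedge Z=V$, and rank $s+1$ otherwise. These numbers depend only on the lattice.
Hence $L(\A_v)\cong L(\B_w)$, and the common rank is $r(\A)-r(X)+1<r(\A)$.

By Theorem \ref{thm:FP}, $\A_v$ is free. By minimality, $\B_w$ and $\B_{X'}$ are free.
Applying Theorem \ref{thm:FP} again shows that $\B$ is free, a contradiction.
\end{proof}

Through Corollary \ref{cor:fields}, every known case of Terao's conjecture extends to
lattices of arbitrary rank and size. The conjecture is known in rank three for at most
$14$ hyperplanes over any field \cite{BK}, and for at most $17$ hyperplanes over
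$\mathbb{C}$ \cite{MSS}. Divisional freeness depends only on the lattice and implies
freeness \cite{Abe16}. This gives the following.

\begin{corollary}
Let $\A$ be free. Suppose that every round localization of $\A$ is divisionally free,
or has rank at most three and at most $14$ hyperplanes. Then every arrangement over
the same field with the same intersection lattice is free. Over $\mathbb{C}$, the
number $14$ may be replaced by $17$.
\end{corollary}

Round matroids of large rank are very special. Geelen and Kabell \cite{GK} proved that
for every $m$ there is a number $c(m)$ with the following property. Every matroid of
rank greater than $c(m)$ has two disjoint cocircuits, or it has a minor isomorphic to
the uniform matroid $U_{m,2m}$, the graphic matroid $M(K_m)$ or the bicircular matroid
$B(K_m)$. The matroid of a localization is a minor of the matroid of $\A$. So Theorem
\ref{thm:round} yields a local-to-global principle.

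\begin{corollary}
Suppose that the matroid of $\A$ has no minor isomorphic to $U_{m,2m}$, $M(K_m)$ or
$B(K_m)$. Then $\A$ is free if and only if \eqref{eq:star} holds and all localizations
of rank at most $c(m)$ are free.
\end{corollary}

Finally, suppose that each $\alpha_H$ involves at most two of the coordinates
$x_1,\dots,x_n$, and possibly some further variables. This covers the subarrangements
of the reflection arrangements $\A(G(r,p,n))$ and the cones over deformations of
graphic arrangements. Join $i$ and $j$ by an edge if some $\alpha_H$ involves both
$x_i$ and $x_j$.

Suppose that a localization involves both $x_i$ and $x_j$, where $i$ and $j$ are not
adjacent. Then it is covered by its hyperplanes that avoid $x_i$ and those that avoid
$x_j$, so it is not round. Hence round flats are supported on cliques. By Theorem
\ref{thm:round}, such an arrangement is free if and only if \eqref{eq:star} holds and
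the subarrangements induced on the maximal cliques are free.

\end{document}
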